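\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}{Definitions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Nm}{\mathcal N^{\mathrm m}}
\newcommand{\Ns}{\mathcal N^{\mathrm s}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
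\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Good reductions of Shimura varieties of Hodge type:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} We give a short proof of Vasiu's theorem on the smoothness, the projectivity and the N\'eron property of integral models of Shimura varieties of Hodge type at h--hyperspecial level. Smoothness comes from one explicit deformation of a Breuil--Kisin module, in which a variable is added to the Eisenstein polynomial. This works for all primes at once and needs no compactness or ordinariness hypothesis. Projectivity (Morita's conjecture) is proved rather than quoted, by contracting the $\ell$-adic monodromy with Hecke operators.

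\bigskip\noindent
{\bf KEY WORDS:} Barsotti--Tate group, Breuil--Kisin module, good reduction, integral model, N\'eron model, Shimura variety

\bigskip\noindent
{\bf MSC 2020:} 11G10, 11G18, 14F30, 14G35, 14L05

\section{Introduction}

Fix a prime $p$ and an integer $r\ge1$. For $N\ge3$ prime to $p$, denote by $\cA_N$ Mumford's moduli scheme over $\Z_{(p)}$ of principally polarized abelian schemes of relative dimension $r$ with a symplectic similitude level-$N$ structure. These smooth, quasi-projective schemes form a tower with finite \'etale transition maps, whose limit we call $\cM$. A Shimura variety of Hodge type sits inside the generic fibre of $\cM$, and normalizing its closure gives an integral model. The Main Theorem of Vasiu's paper \cite{V} gives conditions under which this model inherits the good properties of $\cM$. Our aim is a short proof of that theorem which uses no result of \cite{V}.

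\subsection{Notation}

Reductive group schemes have connected fibres. A ring in a subscript indicates base change. For a finite locally free module $M$ we put $\cT(M)=\bigoplus_{i,j\ge0}M^{\otimes i}\otimes M^{\vee\otimes j}$. When $M$ has no $p$-torsion, statements about tensors are to be read in $\cT(M)[\frac1p]$. We write $W(k)$ for the Witt ring of a perfect field $k$, and $\mathbb A_f^{(p)}$ for the finite ad\`eles away from $p$.

\subsection{Shimura varieties}

Let $L$ be a free $\Z$-module of rank $2r$ with a perfect alternating form $\psi$. Let $\psi^\vee$ be the dual form, and put $V=L_\Q$. We fix a Shimura pair $(G,\cX)$ and an embedding of it into the Siegel pair of $\GSp(V,\psi)$. Its reflex field is $E\subset\mathbb C$, its dimension is $d=\dim_{\mathbb C}\cX$, and its Hodge cocharacters are the $\mu_h$ with $h\in\cX$. We normalize $\mu_h$ to have weights $0$ and $1$ on $V_{\mathbb C}$. The quotient of the canonical model $\Sh(G,\cX)$ by a compact subgroup $C$ of $G(\mathbb A_f)$ is denoted $\Sh_C$.

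Let $G_{\Z_{(p)}}$ be the schematic closure of $G$ in $\GL(L_{\Z_{(p)}})$, and let $H=G_{\Z_{(p)}}(\Z_p)$. We fix a prime $v\mid p$ of $E$, with local ring $O_{(v)}$, residue field $k(v)$ and ramification index $e(v)$. The following notions are the ones used in \cite{V99} and \cite{V}.

\begin{definitions}\label{D1}
{\bf (a)} Suppose that $e(v)=1$. Then $G_{\Z_{(p)}}$ is {\it quasi-reductive for $(G,\cX,v)$} if $G_{\Z_p}$ has a reductive, normal, closed subgroup scheme $\cG$ with the following property. Some cocharacter $\mu_v$ of $\cG_{W(k(v))}$ becomes $G(\mathbb C)$-conjugate to the $\mu_h$ under an $O_{(v)}$-embedding $W(k(v))\hookrightarrow\mathbb C$.

\smallskip
{\bf (b)} A regular, faithfully flat $O_{(v)}$-scheme $Z$ is {\it healthy} if abelian schemes extend to $Z$ from every open subscheme that contains $Z_E$ and all points of codimension one. An $O_{(v)}$-scheme $Y$ has the {\it extension property} if, for healthy $Z$, every morphism $Z_E\to Y_E$ extends uniquely to $Z\to Y$.

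\smallskip
{\bf (c)} An {\it integral canonical model} of $\Sh_H$ is a faithfully flat model over $O_{(v)}$ with three properties: the continuous action of $G(\mathbb A_f^{(p)})$ extends to it; its quotients by sufficiently small compact open subgroups are smooth of finite type, with finite \'etale transition maps; and it has the extension property.

\smallskip
{\bf (d)} A smooth $O_{(v)}$-scheme $Y$ of finite type is a {\it N\'eron model} of $Y_E$ if $Y(Z)=Y(Z_E)$ for all smooth $O_{(v)}$-schemes $Z$.
\end{definitions}

\subsection{Constructing integral models}

The scheme $\Sh_H$ is closed in $\cM_E$. Let $\cN$ be the normalization of its closure in $\cM_{O_{(v)}}$. The group $G(\mathbb A_f^{(p)})$ acts on $\cN$ by transport of structure.

Let $K(N)\subset\GSp(L,\psi)(\widehat\Z)$ be the principal congruence subgroup. Throughout, $H^{(p)}$ denotes a compact open subgroup of $G(\mathbb A_f^{(p)})$ with $H\times H^{(p)}\subset K(N)$ for some $N\ge3$ prime to $p$. Let $\cQ$ be the normalization of $\cA_{N,O_{(v)}}$ in $\Sh_{H\times H^{(p)}}$. We write $A$ for the universal abelian scheme over $\cQ$ or over $\cN$.

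Let $(s_\alpha)$ be the family of all $G$-invariant elements of $\cT(V^\vee)$. They define Hodge cycles on the generic fibre of $A$, with de Rham components $s_\alpha^\dR$ and $p$-adic \'etale components $s_\alpha^\et$. If $k'$ is an algebraically closed field of characteristic $p$ and $\zeta\in\cN(W(k'))$, we get three modules with tensors and a perfect alternating form:
\begin{equation}\label{triples}
\begin{gathered}
\bigl(H^1_\dR(A_\zeta/W(k')),(s^\dR_\alpha),\psi^\dR\bigr),\qquad
\bigl(H^1_\et(A_{\bar\zeta},\Z_p)\otimes W(k'),(s^\et_\alpha),\psi^\et\bigr),\\
\bigl(L^\vee\otimes W(k'),(s_\alpha),\psi^\vee\bigr).
\end{gathered}
\end{equation}
Here $\bar\zeta$ is a geometric generic point of $\zeta$, and $\psi^\dR$, $\psi^\et$ come from the polarization.

Let $\Ns$ be the formally smooth locus of $\cN$ over $O_{(v)}$. For $p>2$ put $\Nm=\Ns$. For $p=2$, let $\Nm$ be the largest open subscheme of $\Ns$ such that the triples \eqref{triples} are isomorphic for all its points $\zeta$ as above. (In \cite{V} a subfamily of $(s_\alpha)$ is used. An isomorphism in our sense respects every subfamily.)

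We prove the following two theorems.

\begin{theorem}[Basic Theorem]\label{T1}
If $e(v)=1$ and $G_{\Z_{(p)}}$ is quasi-reductive for $(G,\cX,v)$, then $\cQ$ is smooth over $O_{(v)}$ and $\Nm=\Ns=\cN$.
\end{theorem}

\begin{theorem}\label{T2}
If $G^{\mathrm{ad}}$ has $\Q$-rank $0$, then $\cQ$ is projective over $O_{(v)}$.
\end{theorem}

From them we deduce Vasiu's theorem \cite[Thm.~2]{V} in full.

\begin{theorem}[Main Theorem]\label{T3}
Suppose that $e(v)=1$ and that $G_{\Z_{(p)}}$ is quasi-reductive for $(G,\cX,v)$.

\smallskip
{\bf (a)} The scheme $\Nm_{k(v)}$ is non-empty, and it is open and closed in $\cN_{k(v)}$.

\smallskip
{\bf (b)} If the ordinary points are Zariski dense in $\cN_{k(v)}$, then $\Nm=\Ns=\cN$.

\smallskip
{\bf (c)} Suppose in addition that $G^{\mathrm{ad}}$ has $\Q$-rank $0$. Then:

\smallskip\noindent
{\bf (c.i)} $\Nm=\Ns=\cN$, and this scheme is the integral canonical model of $\Sh_H$ over $O_{(v)}$;

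\smallskip\noindent
{\bf (c.ii)} for every $H^{(p)}$ as above, $\cQ$ equals $\cN/H^{(p)}$, is smooth and projective over $O_{(v)}$, and is the N\'eron model of $\Sh_{H\times H^{(p)}}$.
\end{theorem}

\subsection{On contents and proofs}

Section~\ref{S2} collects standard facts. Sections~\ref{S3}, \ref{S4} and \ref{S5} prove Theorems~\ref{T1}, \ref{T2} and \ref{T3}. Appendix~\ref{AA} proves a lemma on group schemes, and Appendix~\ref{AB} states what we quote about Barsotti--Tate groups.

For Theorem~\ref{T1}, we lift a point of the special fibre to a possibly ramified ring $W(k)[[u]]/(\cE(u))$. The Frobenius of the Breuil--Kisin module of this lift has the form $a\,\mu(\cE)\,b^{-1}$, where $a$ and $b$ fix the tensors. We replace it by
$$a\;\mu(\cE+z)\;\Bigl(1+\sum_{i=1}^dx_iX_i\Bigr)^{-1}b^{-1},$$
where the $X_i$ span the tangent space of the compact dual of $\cX$. This matrix defines a Barsotti--Tate group over
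$$W(k)[[u,z,x_1,\dots,x_d]]/(\cE(u)+z)=W(k)[[u,x_1,\dots,x_d]].$$
Thus the variable $z$ removes the ramification. The family stays inside the Shimura variety because the tensors are horizontal. Its slice $u=0$ is a smooth closed subscheme of the deformation space, of relative dimension $d$. So this slice is the whole formal neighbourhood of our point in $\cQ$.

For Theorem~\ref{T2}, we start from a point with bad semistable reduction. Its Hecke translates along a Jacobson--Morozov cocharacter at a prime $\ell\ne p$ are all rational over one local field. They have bad reduction, but their monodromy tends to zero. This cannot happen in a compact space.

Besides classical facts about abelian varieties, Dieudonn\'e crystals and Shimura varieties in characteristic $0$, we quote the following.

\medskip\noindent
{\bf (i)} Lau's classification of Barsotti--Tate groups and Kisin's functor on crystalline lattices (Theorems~\ref{TL} and \ref{TK}). Neither involves a reductive group or a Shimura variety.

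\smallskip\noindent
{\bf (ii)} The theorem of Blasius and Wintenberger on Hodge cycles, over number fields only.

\smallskip\noindent
{\bf (iii)} Artin approximation, and the affineness of $\GL_n/\cG$ for reductive $\cG$.

\smallskip\noindent
{\bf (iv)} For the mapping properties in Theorem~\ref{T3} (c) only: the extension property of $\cM$, and the purity theorem of Vasiu and Zink.

\subsection{On literature}

The proof in \cite{V} first shows that unramified points of $\cN$ are smooth points, and constructs such points from tori. It then propagates smoothness along curves in the special fibre, using de Jong's extension theorem, purity for reductive group schemes, and Vasiu's work on a motivic conjecture of Milne. The prime $2$ requires a separate count of lifts.

When $G_{\Z_{(p)}}$ is reductive, Theorem~\ref{T1} is known: see \cite{V99} for smoothness when $p\ge5$, Kisin \cite{Ki} for $p>2$, Kim and Madapusi Pera \cite{KM} for $p=2$, and also \cite{VII}. The proof in \cite{Ki,KM} is the closest to ours, and it rests on the same inputs (i) and (ii). It has four further steps:
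\begin{itemize}
\item a key lemma, proved by constructing a torsor on the punctured spectrum of $W(k)[[u]]$ and extending it;
\item the construction of a deformation ring with tensors;
\item the determination of all ramified points of that ring, with a further argument for $p=2$;
\item a comparison of the crystalline tensors that come from different lifts of one point.
\end{itemize}
Here the first step becomes the few lines of Lemma~\ref{LA}. The other three are replaced by one family through one lift, for which no universal property is needed. The recent treatment of Madapusi and Youcis \cite{MY} streamlines Kisin's argument by means of the stacks of Gardner and Madapusi \cite{GM}; see also \cite{It,IKY}. We need neither these stacks nor prismatic cohomology.

Theorem~\ref{T2} is Morita's conjecture. Lee \cite{Lee} completed its proof, building on Paugam \cite{Pa} and Vasiu \cite{V08}, and \cite{V} quotes it from there. Madapusi Pera \cite{MP} gave another proof through integral toroidal compactifications.

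Several ideas below are borrowed. The use of Breuil--Kisin modules, and the existence of a basis adapted to the tensors (Proposition~\ref{P1} (a)), are due to Kisin \cite[Prop.~1.3.4]{Ki}. The affine quotient is the tool behind the purity theorem of Colliot-Th\'el\`ene and Sansuc \cite{CS} that he applies. The use of Lau's theory at $p=2$ follows \cite{KM}. Twisting Frobenius by a universal group element, and obtaining horizontality by iterating Frobenius, are Faltings' methods \cite[Sect.~7]{Fa}; see \cite{It} for a prismatic form. Vasiu \cite[Sect.~5]{V99} already joins a ramified point to an unramified one, through a family over a divided power ring. The final dimension count is as in \cite[Subsect.~3.3]{V}. The monodromy operator is also the starting point of \cite{Pa}. We have not found elsewhere the use made here of $\cE+z$, or the Hecke argument of Section~\ref{S4}.

\section{Preliminaries}\label{S2}

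\subsection{Finite levels}\label{levels}

The $E$-scheme $\cQ_E=\Sh_{H\times H^{(p)}}$ is smooth of pure dimension $d$, and $\Sh(G,\cX)\to\cQ_E$ is a pro-\'etale $H\times H^{(p)}$-torsor. The morphism $\cQ_E\to\cA_{N,E}$ factors through a closed embedding into $\cA'_E$, for some finite \'etale cover $\cA'$ of $\cA_N$ (\cite[Prop.~1.15]{De}, \cite[Lem.~2.1.2]{Ki}). So $\cQ$ is normal, flat and quasi-projective over $O_{(v)}$, and it is finite over $\cA'_{O_{(v)}}$.

\begin{lemma}\label{L1}
{\bf (a)} The morphism $\cN\to\cQ$ is a pro-\'etale $H^{(p)}$-torsor.

\smallskip
{\bf (b)} Let $Z$ be a normal, flat $O_{(v)}$-scheme. A morphism from $Z_E$ to $\cQ$ (resp.\ to $\cN$) extends to $Z$ as soon as its composite with the map to $\cA_N$ (resp.\ to $\cM$) does. The extension is unique.

\smallskip
{\bf (c)} The special fibres of $\cQ$ and $\cN$ are non-empty.
\end{lemma}

\begin{proof}
The schemes $\cQ$ and $\cN$ are the integral closures of $\cA_{N,O_{(v)}}$ and $\cM_{O_{(v)}}$ in $\cQ_E$ and $\Sh_H$. This gives (b), since $\mathcal O_Z$ is integrally closed in $\mathcal O_Z[\frac1p]$.

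For (a) we work on one connected component of $\cQ$ at a time. By normality, $\pi_1(\cQ_E)\to\pi_1(\cQ)$ is onto. The $H^{(p)}$-torsor $\Sh_H\to\cQ_E$ is a reduction of the structure group of the pullback of $\cM\to\cA_N$, and this pullback is defined over $\cQ$. So its monodromy factors through $\pi_1(\cQ)$, and it extends to an $H^{(p)}$-torsor over $\cQ$. The extension is normal, flat over $O_{(v)}$, and integral over $\cA_{N,O_{(v)}}$. Hence it is the integral closure of $\cA_{N,O_{(v)}}$ in $\Sh_H$. This closure is $\cN$, as $\cM$ is integral over $\cA_N$.

For (c), take a special point of $\cQ_E$. Its abelian variety has complex multiplication, and hence potentially good reduction \cite{ST}. The polarization and the level structure extend to the resulting abelian scheme. Now apply (b) and (a).
\end{proof}

\subsection{Tensors}\label{tensors}

Put $\cH=H^1_\dR(A/\cQ)$, with its Hodge filtration $\Fil\subset\cH$ and its Gauss--Manin connection. Let $\check\cX$ be the compact dual of $\cX$, that is, the $G_{\mathbb C}$-orbit of the Hodge filtrations of the $h\in\cX$ in the Grassmannian of $V^\vee_{\mathbb C}$. It is a smooth, closed subvariety of dimension $d$, defined over $E$. We use the following three facts. For the first two see \cite{DeH} and \cite[Subsect.~2.2]{Ki}.

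\medskip\noindent
{\bf (i)} For every prime $\ell$, the Tate module $T_\ell A$ over $\cQ_E$ is attached to the torsor $\Sh(G,\cX)\to\cQ_E$ and the representation $L\otimes\Z_\ell$. In particular, at a geometric point over a field-valued point of $\cQ_E$, we can identify $H^1_\et(A,\Z_p)$ with $L^\vee\otimes\Z_p$ in such a way that $s_\alpha^\et=s_\alpha$, that $\psi^\et$ is a multiple of $\psi^\vee$, and that the Galois group acts through $H$.

\smallskip\noindent
{\bf (ii)} The $s_\alpha^\dR$ are horizontal sections of $\cT(\cH)$ over $\cQ_E$. The isomorphisms $V^\vee\otimes\mathcal O\to\cH$ that take each $s_\alpha$ to $s_\alpha^\dR$ form a $G$-torsor $\mathcal P$ over $\cQ_E$. Under any of them, $\Fil$ corresponds to a point of $\check\cX$, and $\psi^\dR$ to a multiple of $\psi^\vee$.

\smallskip\noindent
{\bf (iii)} (Blasius, Wintenberger \cite{Bl}.) Let $K$ be a finite extension of $W(\overline{\mathbb F}_p)[\frac1p]$, and consider a $K$-point of $\cQ_E$ that is defined over a number field. At this point the $p$-adic de Rham comparison isomorphism takes $s_\alpha^\et$ to $s_\alpha^\dR$.

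\section{Crystalline applications}\label{S3}

In this section $e(v)=1$, and $\cG$ and $\mu_v$ are as in Definition~\ref{D1} (a).

\subsection{Basic setting}\label{setting}

Let $k$ be an algebraic closure of $k(v)$, and put $W=W(k)$ and $K_0=W[\frac1p]$. We view $\cG$ as a closed subgroup scheme of $\GL_\Lambda$, where $\Lambda=L^\vee\otimes\Z_p$. The cocharacter $\mu=\mu_v^{-1}$ gives a decomposition $\Lambda_W=F^1\oplus F^0$, with weight $i$ on $F^i$. Then $F^1_{K_0}$ is a point of $\check\cX$.

Let $P\subset\cG_W$ be the parabolic subgroup scheme on whose Lie algebra $\mu$ has weights $\ge0$; it stabilizes $F^1$. The reductive group $G_{\Q_p}$ is generated by its normal subgroup $\cG_{\Q_p}$ and by the centralizer of that subgroup, and the centralizer commutes with $\mu$. So $\check\cX_{K_0}$ is the $\cG_{K_0}$-orbit of $F^1_{K_0}$. In other words, it is the generic fibre of the projective $W$-scheme $\cG_W/P$.

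The only negative weight space of $\mu$ in $\End(\Lambda_W)$ is $\Hom(F^1,F^0)$. Hence $\Lie(\cG_W)\cap\Hom(F^1,F^0)$ is a direct summand of $\Hom(F^1,F^0)$ of rank $d$. We fix a basis $X_1,\dots,X_d$ of it.

Fix $y\in\cQ(k)$. As $\cQ$ is flat and of finite type over $O_{(v)}$, we can lift $y$ to a point $\xi\in\cQ(O_K)$, with $K$ finite over $K_0$, whose generic fibre is defined over a number field. We identify $H^1_\et(A_{\xi,\overline K},\Z_p)$ with $\Lambda$ as in \ref{tensors} (i). This gives a crystalline representation $\rho:\Gal(\overline K/K)\to G(\Q_p)$.

\begin{lemma}\label{L2}
The image of $\rho$ lies in $\cG(\Q_p)$.
\end{lemma}

\begin{proof}
The group $G_{\Q_p}/\cG_{\Q_p}$ is reductive, so it suffices to show that the Galois group acts trivially on each of its irreducible representations $U$. Such a $U$ is the image of a $G_{\Q_p}$-equivariant projector of some $\Lambda^{\otimes i}\otimes\Lambda^{\vee\otimes j}[\frac1p]$. In particular $U$ is crystalline. The projector is a $\Q_p$-linear combination of the $s_\alpha$.

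By \ref{tensors} (ii), some isomorphism $\Lambda_{\overline K}\to\cH_{\xi,\overline K}$ takes each $s_\alpha$ to $s_\alpha^\dR$ and $F^1$ to $\Fil$. By \ref{tensors} (iii), it identifies $D_\dR(U)_{\overline K}$ with $U_{\overline K}$, filtered by the weights of $\mu$. But $\mu$ acts trivially on $U$. So $U$ is crystalline with all Hodge--Tate weights zero, and is therefore unramified. As $k$ is algebraically closed, the Galois action on $U$ is trivial.
\end{proof}

\subsection{A normal form}

Write $O_K=\fS/(\cE)$, where $\fS=W[[u]]$ and $\cE(u)$ is an Eisenstein polynomial, scaled so that $\cE(0)=p$. Let $(\fM,\varphi)$ be the window of $A_\xi[p^\infty]$ (see Theorem~\ref{TL}). An identification $\fM=\Lambda_\fS$ induces identifications
$$\sigma^*\fM=\Lambda_\fS\qquad\text{and}\qquad\cH_\xi=\sigma^*\fM/\cE\sigma^*\fM=\Lambda_{O_K}.$$
It turns $\varphi:\sigma^*\fM\to\fM$ into an element of $\End(\Lambda_\fS)$.

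\begin{proposition}\label{P1}
We can identify $\fM$ with $\Lambda_\fS$ in such a way that:

\smallskip
{\bf (a)} $s_\alpha^\dR=s_\alpha$ in $\cT(\Lambda_K)$ for all $\alpha$;

\smallskip
{\bf (b)} $\varphi=a\,\mu(\cE)\,b^{-1}$, where $a,b\in\GL_\Lambda(\fS)$ fix all the $s_\alpha$.
\end{proposition}

\begin{proof}
Start with any identification. By Theorem~\ref{TK} we have $\fM=\fM(\Lambda)$, and the isomorphism $\Lambda_\fO\to\fM_\fO$ of that theorem becomes an element $c\in\GL_\Lambda(\fO)$. By Lemma~\ref{L2}, every $\cG$-invariant tensor $s\in\cT(\Lambda)$ is Galois invariant. By functoriality, $c(s)=\fM(s)$ then lies in $\cT(\fM)$ and is Frobenius invariant.

Now $\fS$ is strictly henselian, and $\fS[\frac1p]\cap\fO=\fS$ because $\fS/p\to\fO/p$ is injective. So Lemma~\ref{LA} lets us change the identification so that $c\in\cG(\fO)$. Then $\fM(s_\alpha)=s_\alpha$, and thus $\varphi$ fixes each $s_\alpha$. Part (a) follows from the last assertion of Theorem~\ref{TK} and from \ref{tensors} (iii).

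By (a) and \ref{tensors} (ii), the generic fibre of $\Fil\subset\Lambda_{O_K}$ is a point of $\check\cX(K)=(\cG_W/P)(O_K)$. By smoothness this point lifts to $\cG(O_K)$, and then to an element $b\in\cG(\fS)$. As $\Fil$ is the kernel of $\varphi$ modulo $\cE$, we get
$$\{m\in\Lambda_\fS:\varphi(m)\in\cE\Lambda_\fS\}=b\,(F^1_\fS\oplus\cE F^0_\fS)=\cE\,b\,\mu(\cE)^{-1}\Lambda_\fS .$$
The image of $\varphi$ contains $\cE\Lambda_\fS$, so $\varphi$ maps this submodule onto $\cE\Lambda_\fS$. Hence $a=\varphi\,b\,\mu(\cE)^{-1}$ lies in $\GL_\Lambda(\fS)$. It fixes the $s_\alpha$ because its three factors do.
\end{proof}

\subsection{Local deformation theory}

We abbreviate $x_1,\dots,x_d$ to $x$, and we put
$$\fS'=W[[u,z,x]],\qquad\cE'=\cE(u)+z,\qquad B=\fS'/(\cE')=W[[u,x]].$$
The element $n=1+\sum x_iX_i=\exp(\sum x_iX_i)$ of $\GL_\Lambda(\fS')$ fixes the $s_\alpha$. Hence so does
\begin{equation}\label{family}
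\varphi'=a\,\mu(\cE')\,(bn)^{-1}.
\end{equation}
The cokernel of $\varphi'$ is killed by $\cE'$. By Theorem~\ref{TL}, $(\Lambda_{\fS'},\varphi')$ is the window of a Barsotti--Tate group $D$ over $B$, and
\begin{equation}\label{fil}
\DD(D)(B)=\Lambda_B,\qquad\Fil=bn\,F^1_B .
\end{equation}
Setting $z=x_1=\dots=x_d=0$ gives a surjection $B\to O_K$. Under it, $D$ specializes to $A_\xi[p^\infty]$, and \eqref{fil} specializes to the identification $\cH_\xi=\Lambda_{O_K}$ of Proposition~\ref{P1}.

Let $R$ be the universal deformation ring of $A_y[p^\infty]$ over $W$. Then $D$ is classified by a homomorphism $R\to B$.

\begin{lemma}\label{L3}
{\bf (a)} The $s_\alpha$ are horizontal for the connection on $\DD(D)(B)=\Lambda_B$.

\smallskip
{\bf (b)} The composite $R\to B\to B/(u)=W[[x]]$ is surjective.
\end{lemma}

\begin{proof}
Put $w=\cE'-p$, so that $\fS'=W[[u,x,w]]$. As $p$ has divided powers, the completed divided power envelope of $(\cE')\subset\fS'$ is
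$$S=\Bigl\{\sum_{i\ge0}c_i\frac{w^i}{i!}\;:\;c_i\in W[[u,x]],\ c_i\to0\ p\text{-adically}\Bigr\}.$$
It is a subring of $K_0[[u,x,w]]=K_0[[u,z,x]]$, compatibly with $\sigma$ and with differentiation. Let $J$ be the maximal ideal of the latter ring, and $\Omega$ its module of continuous differentials over $K_0$. Since $\sigma$ raises $u,z,x_i$ to their $p$-th powers,
\begin{equation}\label{contract}
\sigma^*(J^m\Omega)\subset J^{m+1}\Omega\qquad\text{for all }m\ge0.
\end{equation}

Write the connection on $\DD(D)(S)=\Lambda_S$ as $\nabla=\mathrm d+\omega$. The Frobenius is horizontal. Its matrix is $\Phi=\sigma(\varphi')$, which is invertible over $K_0[[u,z,x]]$ and fixes the $s_\alpha$. Therefore
$$\nabla s_\alpha=\Phi\,\sigma^*(\nabla s_\alpha)\qquad\text{and}\qquad\omega\,\Phi=\Phi\,\sigma^*(\omega)-\sigma^*(\mathrm d\varphi').$$
By \eqref{contract}, the first identity gives $\nabla s_\alpha=0$, and the second shows that $\omega$ has entries in $J\Omega$. The connection on $\DD(D)(B)$ is the pullback of $\nabla$ along the map $S\to B$ that sends $w$ to $-p$. This proves (a).

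We have $p^i/i!\in p\Z_p$ for all $i\ge1$, also when $p=2$. So $S\to B$ maps $S\cap J$ into the maximal ideal $\mathfrak m_B$, and the connection matrix over $B$ vanishes modulo $\mathfrak m_B$. As $b$ depends only on $u$, for $f\in F^1$ we get
$$\nabla_{\partial/\partial x_i}(bnf)\equiv bX_if\pmod{\mathfrak m_B}.$$
Thus at the closed point, the Kodaira--Spencer map of $D$ sends $\partial/\partial x_i$ to $bX_ib^{-1}$. These $d$ elements are linearly independent over $k$. The Kodaira--Spencer map factors through the tangent space of $R/pR$. So $\Spec k[[x]]\to\Spec R/pR$ is injective on tangent spaces at the closed point, and (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $O_y$ be the completed local ring of $\cQ_W$ at $y$. As $e(v)=1$, it is the completed strict henselization of the excellent normal scheme $\cQ$ at $y$. So it is a domain of dimension $d+1$. By Subsection~\ref{levels} and the Serre--Tate theorem, $R\to O_y$ is finite, and it becomes surjective after inverting $p$.

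\medskip\noindent
{\bf Step 1.} {\it The kernel of $R\to O_y$ is contained in the kernel of $R\to B$.}

The rings $R$, $O_y$ and $B$ have compatible maps to $O_K$. If $C$ is one of them, let $\widehat C$ be the completion of $C\otimes_WK$ at the resulting $K$-point. The ring $\widehat O_y$ is the completed local ring of $\cQ_K$ at $\xi$. So it has dimension $d$, and all three completions are power series rings over $K$. The map $\widehat R\to\widehat O_y$ is surjective, and $B\to\widehat B$ is injective.

Let $\cH_R$ be the value at $R$ of the Dieudonn\'e crystal of the universal deformation. Let
$$\theta:\Lambda_{\widehat R}\longrightarrow\cH_R\otimes_R\widehat R$$
be the horizontal trivialization that extends the identification $\Lambda_K=\cH_{\xi,K}$. The Kodaira--Spencer map of $\cH_R$ is an isomorphism. Hence $\theta^{-1}(\Fil)$ identifies $\widehat R$ with a completed local ring of the Grassmannian of $\Lambda_K$. The inverse image $Y\subset\Spec\widehat R$ of $\check\cX$ is therefore integral of dimension $d$.

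Over $\widehat O_y$, the tensors $\theta(s_\alpha)$ and $s_\alpha^\dR$ are horizontal, and they agree at $\xi$ by Proposition~\ref{P1} (a). So they are equal. By \ref{tensors} (ii), $\Spec\widehat O_y$ is contained in $Y$. By dimension, $\Spec\widehat O_y=Y$.

Over $\widehat B$, Lemma~\ref{L3} (a) gives $\theta(s_\alpha)=s_\alpha$ in the same way. So $\theta$ becomes an element of $G(\widehat B)$, and $\theta^{-1}(\Fil)=\theta^{-1}bn\,F^1_{\widehat B}$ is a point of $\check\cX$. Thus $\Spec\widehat B$ maps to $Y$, that is, $\widehat R\to\widehat B$ factors through $\widehat O_y$. Step 1 follows, since $B\subset\widehat B$.

\medskip\noindent
{\bf Step 2.} {\it The scheme $\cQ$ is smooth.}

Let $\overline R$ be the image of $R$ in $O_y$. It is a domain of dimension $d+1$. By Step~1 and Lemma~\ref{L3} (b), we have maps $\overline R\to B\to W[[x]]$ whose composite is surjective. By dimension the composite is an isomorphism. In particular $\overline R$ is normal. As $O_y$ is finite over $\overline R$ and has the same field of fractions,
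$$O_y=\overline R\cong W[[x_1,\dots,x_d]].$$
This holds for every $y\in\cQ(k)$. So $\cQ$ is smooth, and $\Ns=\cN$ by Lemma~\ref{L1} (a).

\medskip\noindent
{\bf Step 3.} {\it The triples \eqref{triples} are isomorphic for every $\zeta$.}

Let $\overline{\mathcal P}$ be the schematic closure of $\mathcal P$ in the $\cQ$-scheme of isomorphisms $L^\vee\otimes\mathcal O\to\cH$. The two computations of $\theta(s_\alpha)$ in Step~1 show that $s_\alpha^\dR$ pulls back to $s_\alpha$ under $O_y\to B$. So the trivialization \eqref{fil} is a $B$-point of $\overline{\mathcal P}$. Modulo $u$, it gives a section of $\overline{\mathcal P}$ over $O_y$. By Artin approximation \cite{Ar}, $\overline{\mathcal P}$ has a section over an \'etale neighbourhood of $y$ in $\cQ_W$.

These neighbourhoods cover the special fibre. As $W(k')$ is strictly henselian, the image of $\zeta$ in $\cQ$ lifts to one of them. So the first and third modules in \eqref{triples} are isomorphic, compatibly with the tensors. The same holds for the second and third, by \ref{tensors} (i). By \ref{tensors} (i) and (ii), both isomorphisms respect the forms up to a scalar. The scalar is a unit, since the forms are perfect. For $\epsilon\in W(k')^\times$, the automorphism $\mu(\epsilon)$ fixes the $s_\alpha$ and multiplies $\psi^\vee$ by $\epsilon$. So we can make both scalars equal to $1$. Hence $\Nm=\cN$.\hfill$\square$

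\section{Applications of Hecke operators}\label{S4}

In this section $G^{\mathrm{ad}}$ has $\Q$-rank $0$, so that $\cQ_E$ is projective \cite{BB,BHC}. Nothing is assumed about $e(v)$ or $G_{\Z_{(p)}}$. We fix a prime $\ell\ne p$. The letter $K$ now denotes a finite extension of the completion $E_v$. By Lemma~\ref{L1} (b), a point $\xi\in\cQ(K)$ lies in $\cQ(O_K)$ if and only if $A_\xi$ has good reduction.

\begin{lemma}\label{L4}
For each $K$ there is an integer $m\geq 1$ with the following property: if $\xi\in\cQ(K)$ and the Galois module $A_\xi[\ell^m]$ is unramified, then $A_\xi$ has good reduction.
\end{lemma}

\begin{proof}
In the $p$-adic topology, $\cQ(K)$ is compact and $\cQ(O_K)$ is open in it. Let $Y_m$ be the set of $\xi\in\cQ(K)\setminus\cQ(O_K)$ for which $A_\xi[\ell^m]$ is unramified. By Krasner's lemma, the isomorphism class of the fibre of a finite \'etale cover is locally constant on $K$-points. So the $Y_m$ form a decreasing sequence of closed subsets of $\cQ(K)$. Their intersection is empty, by the N\'eron--Ogg--Shafarevich criterion \cite{ST}. Hence one of them is empty.
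\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Shrinking $H^{(p)}$ replaces $\cQ$ by a finite surjective cover. So we may assume that $H\times H^{(p)}=C_\ell\times C^\ell$, where $C_\ell$ is open in $G(\Q_\ell)$ and $C^\ell$ has trivial component at $\ell$.

The closure of $\cQ$ in a projective space over $O_{(v)}$ is flat, with generic fibre $\cQ_E$. Each closed point of its special fibre lifts to an $O_K$-point for some $K$. It therefore suffices to show that $A_\xi$ has potentially good reduction for all $K$ and all $\xi\in\cQ(K)$.

Lift $\xi$ to $\tilde\xi\in\Sh_{C^\ell}(\overline K)$, and define $\rho:\Gal(\overline K/K)\to C_\ell$ by $\gamma(\tilde\xi)=\tilde\xi\rho(\gamma)$. By \ref{tensors} (i), $\rho$ is the representation on $T_\ell A_\xi\cong L\otimes\Z_\ell$. The action of $G(\Q_\ell)$ on $\Sh_{C^\ell}$ is defined over $E$, so $\gamma(\tilde\xi g)=\tilde\xi g\cdot g^{-1}\rho(\gamma)g$ for $g\in G(\Q_\ell)$. This has the following consequence.

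\medskip\noindent
$(*)$ {\it If $g^{-1}\rho g$ takes values in $C_\ell$, then the image of $\tilde\xi g$ in $\cQ(\overline K)$ is $K$-rational, and the representation on its Tate module is $g^{-1}\rho g$.}

\medskip
After enlarging $K$, we may assume that $A_\xi$ is semistable \cite{Gr}. An element $\tau$ of the inertia group then acts by
$$\rho(\tau)=1+t(\tau)X,\qquad X^2=0,$$
where $t$ is the tame character with values in $\Z_\ell$. Here $X\in\Lie(G_{\Q_\ell})$, being the logarithm of a unipotent element of $G(\Q_\ell)$. We must show that $X=0$. Suppose not.

By the Jacobson--Morozov theorem, $X$ comes from a homomorphism $\mathrm{SL}_2\to G_{\Q_\ell}$. The diagonal torus gives a cocharacter $\lambda$ of $G_{\Q_\ell}$ with $\lambda(c)X\lambda(c)^{-1}=c^2X$. Since $X^2=0$, the weight decomposition of $\lambda$ has the form
$$V_{\Q_\ell}=V_1\oplus V_0\oplus V_{-1},\qquad V_1=\operatorname{Im}X,\qquad V_1\oplus V_0=\Ker X.$$
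The inertia group is normal, so the whole Galois group preserves $\operatorname{Im}X$ and $\Ker X$. Thus each $\rho(\gamma)-1$ lies in the part of $\End(V_{\Q_\ell})$ of weights $\ge0$. Give $\End(V_{\Q_\ell})$ the supremum norm in a basis of weight vectors of $V_{\Q_\ell}$. Then
$$\rho_m=\lambda(\ell^m)\,\rho\,\lambda(\ell^{-m})\qquad\text{satisfies}\qquad\|\rho_m(\gamma)-1\|\le\|\rho(\gamma)-1\|$$
for all $\gamma$ and all $m\ge0$. The group $C_\ell$ is open in $G(\Q_\ell)$, and $\rho$ is continuous. So after one more finite extension of $K$, all the $\rho_m$ take values in $C_\ell$. The restriction of $t$ to the smaller inertia group is still non-zero.

Let $m$ be the integer that Lemma~\ref{L4} attaches to this field $K$. By $(*)$, $\rho_m$ is the representation on the Tate module of a point $\xi_m\in\cQ(K)$. On the inertia group we have
$$\rho_m(\tau)=1+\ell^{2m}(\rho(\tau)-1).$$
This action on $L\otimes\Z_\ell$ is trivial modulo $\ell^m$, so $A_{\xi_m}$ has good reduction. But the action is non-trivial, which is a contradiction.\hfill$\square$

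\section{Proof of the Main Theorem \ref{T3}}\label{S5}

Theorem~\ref{T1} and Lemma~\ref{L1} (c) give (a), (b), and the equalities in (c.i).

\subsection{The extension property}

By Lemma~\ref{L1} and Theorem~\ref{T1}, $\cN$ is faithfully flat over $O_{(v)}$. It is the limit of the smooth schemes $\cN/H^{(p)}=\cQ$ along finite \'etale maps, and so the action of $G(\mathbb A_f^{(p)})$ is continuous. The Siegel tower $\cM$ has the extension property; this is the usual consequence of the N\'eron--Ogg--Shafarevich criterion and the definition of a healthy scheme \cite[Ex.~3.2.9]{V99}. By Lemma~\ref{L1} (b), $\cN$ has the extension property too. So it is an integral canonical model.

Regular, formally smooth schemes over an absolutely unramified discrete valuation ring are healthy \cite[Cor.~5]{VZ}. In particular every integral canonical model over $O_{(v)}$ is healthy, so the extension property makes such a model unique. This proves (c.i).

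\subsection{The N\'eron property}

We know that $\cQ=\cN/H^{(p)}$, and that it is smooth and projective by Theorems~\ref{T1} and \ref{T2}. Let $Z$ be a smooth $O_{(v)}$-scheme with a morphism $Z_E\to\cQ_E$. An extension to $Z$ is unique if it exists, so we may take $Z$ affine and connected.

As $\cQ$ is proper, the morphism extends to an open subscheme $U\supset Z_E$ that contains all points of codimension one. By \cite[Cor.~5]{VZ} again, $A_U$ extends to an abelian scheme over $Z$. As $Z$ is normal, the principal polarization and the level structure extend too \cite[Ch.~I, Prop.~2.7]{FC}. We obtain a morphism $Z\to\cA_N$, and Lemma~\ref{L1} (b) gives the required morphism $Z\to\cQ$. This proves (c.ii).\hfill$\square$

\appendix

\section{On affine group schemes}\label{AA}

Let $\Lambda$ be a finite free $\Z_p$-module, and let $\cG\subset\GL_\Lambda$ be a reductive, closed subgroup scheme. The quotient $\GL_\Lambda/\cG$ is an affine scheme, over which $\GL_\Lambda$ is a $\cG$-torsor (\cite[Sect.~6]{CS}, \cite[Thms.~9.4.1 and 9.7.5]{Al}).

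\begin{lemma}\label{LA}
Let $\fS\subset\fO$ be flat $\Z_p$-algebras such that $\fS$ is strictly henselian and $\fS[\frac1p]\cap\fO=\fS$. Let $c\in\GL_\Lambda(\fO)$. If $c(s)\in\cT(\Lambda_\fS)$ for every $\cG$-invariant $s\in\cT(\Lambda)$, then $c\in\GL_\Lambda(\fS)\,\cG(\fO)$.
\end{lemma}

\begin{proof}
Let $f$ be a regular function on $\GL_\Lambda/\cG$, viewed as a right $\cG$-invariant function on $\GL_\Lambda$. The entries of $g$ and of $g^{-1}$ generate the coordinate ring of $\GL_\Lambda$. So we can write
$$f(g)=\sum_i l_i(g\,s_i),$$
with finitely many $s_i\in\cT(\Lambda)[\frac1p]$ and linear forms $l_i$ on this space. Each map $s\mapsto(g\mapsto l_i(gs))$ is equivariant for right translation. The representations of $\cG_{\Q_p}$ are semisimple, so we can project to invariants and assume that every $s_i$ is $\cG_{\Q_p}$-invariant. Then $f(c)\in\fS[\frac1p]\cap\fO=\fS$.

As $\GL_\Lambda/\cG$ is affine, this shows that the image of $c$ in it is an $\fS$-point. As $\cG$ is smooth and $\fS$ is strictly henselian, that point lifts to some $g\in\GL_\Lambda(\fS)$. Then $g^{-1}c\in\cG(\fO)$.
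\end{proof}

\section{Complements on Barsotti--Tate groups}\label{AB}

This appendix only states known results. Let $k$ be a perfect field of characteristic $p$, where $p=2$ is allowed, and let $W=W(k)$. We write $\DD$ for the contravariant Dieudonn\'e crystal.

\subsection{Deformations}

If $D$ is a Barsotti--Tate group over a power series ring $C$ over $W$, then $\DD(D)(C)$ has a Hodge filtration and an integrable connection. Both are compatible with pullback. If $D$ comes from an abelian scheme, one recovers $H^1_\dR$ with its Hodge filtration and its Gauss--Manin connection (\cite{BBM}, \cite[Ch.~V, Prop.~3.6.4]{Be}).

The universal deformation ring $R$ of a Barsotti--Tate group over $k$ is a power series ring over $W$, and the Kodaira--Spencer map of the universal deformation is an isomorphism \cite[Sect.~4]{Il}. By the Serre--Tate theorem, the completed local ring of $\cA_{N,W}$ at a $k$-point is a quotient of the corresponding ring $R$.

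\subsection{Windows}

Let $\fS=W[[y_1,\dots,y_m]]$, with the Frobenius lift $\sigma$ that sends $y_i$ to $y_i^p$. Let $\cE\in\fS\setminus p\fS$ have constant term $p$, and put $C=\fS/(\cE)$. A {\it window} is a finite free $\fS$-module $\fM$ with a linear map $\varphi:\sigma^*\fM\to\fM$ whose cokernel is killed by $\cE$.

Let $S$ be the $p$-adically completed divided power envelope of $(\cE)\subset\fS$. For $D$ over $C$, the module $\DD(D)(S)$ has a connection with values in $\DD(D)(S)\otimes_S\bigoplus_iS\,\mathrm dy_i$, for which its Frobenius is horizontal \cite[Sect.~2]{dJ}.

\begin{theorem}[{Lau \cite[Cor.~6.7 and Prop.~7.1]{La}}]\label{TL}
There is an anti-equivalence $D\mapsto(\fM(D),\varphi)$ from Barsotti--Tate groups over $C$ to windows, together with a natural isomorphism
$$\DD(D)(S)\cong\sigma^*\fM(D)\otimes_\fS S .$$
Under it the linearized Frobenius is $\sigma^*\varphi$, and the Hodge filtration of $\DD(D)(C)$ is the kernel of $\varphi$ modulo $\cE$.
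\end{theorem}

As in \cite{KM}, we have composed Lau's covariant functor with Cartier duality. The anti-equivalence and the isomorphism both commute with setting some of the $y_i$ equal to zero. Indeed, they are built from the homomorphism $\fS\to W(\fS)\to W(C)$, which is functorial for $\sigma$-equivariant maps, and from the constructions of \cite[Thms.~A and B]{La}, which commute with base change.

\subsection{Galois modules}

Now let $\fS=W[[u]]$ and $C=O_K$, where $K$ is a finite, totally ramified extension of $W[\frac1p]$. Let $\fO$ be the completion of the strict henselization of the discrete valuation ring $\fS_{(p)}$.

\begin{theorem}[{\cite[Thm.~1.2.1]{Ki}, \cite[Thm.~2.12]{KM}}]\label{TK}
There is a tensor functor $T\mapsto\fM(T)$ from Galois stable lattices in crystalline representations of $\Gal(\overline K/K)$ to finite free $\fS$-modules $\fM$ with an isomorphism $\varphi:\sigma^*\fM[\frac1\cE]\to\fM[\frac1\cE]$. It comes with isomorphisms of tensor functors
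$$T\otimes_{\Z_p}\fO\cong\fM(T)\otimes_\fS\fO,\qquad D_\dR(T[\tfrac1p])\cong\sigma^*\fM(T)\otimes_\fS K .$$
If $T=H^1_\et(A_{\overline K},\Z_p)$ for an abelian scheme $A$ over $O_K$, then $\fM(T)$ is canonically the window of $A[p^\infty]$, and the resulting isomorphism $D_\dR(T[\frac1p])\cong H^1_\dR(A_K/K)$ is the de Rham comparison isomorphism.
\end{theorem}

The last assertion rests on \cite{La2}. It is stated in \cite{KM} for Barsotti--Tate groups; the comparison isomorphisms for $A$ and for $A[p^\infty]$ agree by \cite[Subsubsect.~5.2.15]{V99}. A different scalar normalization of them would not affect Section~\ref{S3}, because $G$ contains the scalars.

\end{document}
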